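\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\mes}{\mathrm{mes}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\head}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}
\newcommand{\stmt}[2]{\medskip\textsc{#1.} \emph{#2}\medskip}

\begin{document}

\begin{center}
\textbf{\large Changes of Variable and Fourier Multipliers\\ at the Endpoint $p=1$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
{\small \textsc{Abstract.} Lebedev and Olevskii proved that a
homeomorphic change of variable turns any bounded continuous function
into an $L^p$ multiplier for all $1<p<\infty$. We study the endpoint
$p=1$. For $d\geq2$, every real continuous function on $\T^d$ that is
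constant on no open set can be brought into the Wiener algebra. Thus,
for such functions, Luzin's problem has opposite answers in one and in
several variables. For $d=1$, weak type $L\log^{1/2}L$ can always be
attained, even for equicontinuous families, and the exponent $1/2$ is
sharp already for a single real function. In particular, weak type
$(1,1)$ cannot always be attained.}
\end{quotation}

\head{1. Introduction}

How good a Fourier multiplier can be made out of a continuous function
by a change of variable? Questions of this kind go back to P\'al and
Bohr. By their theorem, a real continuous function $f$ on $\T=\R/\Z$
acquires a uniformly convergent Fourier series after composition with
a suitable homeomorphism $h$. Luzin asked whether $h$ can be taken
absolutely continuous, and whether $f\circ h$ can be placed in the
Wiener algebra $A(\T)$ of absolutely convergent Fourier series. Kozma
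and Olevskii [10] answered the first question affirmatively. The second
has a negative answer, due to Olevskii [15] and, for complex $f$, to
Kahane and Katznelson [8]. Families of functions are treated in [9],
[11], and uniform convergence in several variables in [18]; see also
the survey [16].

Let $G$ be $\R^d$ or $\Z^d$, with dual group $\Gamma$. A function
$m\in L^\infty(\Gamma)$ defines an operator $Q$ by
$\widehat{Qu}=m\widehat u$, and $m\in M_p(\Gamma)$ means that $Q$ is
bounded on $L^p(G)$. The smallest of these classes is $M_1$, and
$M_1(\T^d)=A(\T^d)$. Lebedev and Olevskii [12] proved that if a family
$K$ of bounded functions on $\Gamma$ is uniformly equicontinuous on
bounded sets, then one homeomorphism $h$ gives
$f\circ h\in\bigcap_{1<p<\infty}M_p$ for all $f\in K$. They posed two
problems about $p=1$ [12, Sec.~5, items 2 and 3]. Can every real
continuous function on $\T^d$, $d\geq2$, be brought into $A(\T^d)$? Can
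$f\circ h$ be made a multiplier of weak type $(1,1)$, for a family or
at least for one real function?

We answer the first question affirmatively for functions that are
constant on no open set; we have not been able to remove this
assumption. We answer the second negatively for families in every
dimension, and for a single real function in dimension one, where we
also find the best endpoint estimate that does hold.

The proofs draw on several earlier ideas. The construction for $d\geq2$
is related to the Helson curves and surfaces of Kahane [7], McGehee and
Woodward [13] and M\"uller [14], and it uses Riesz products in the
manner of Drury [2]. The positive result for $d=1$ rests on a multiplier
theorem of Bakas, Ciccone, Di Plinio, Fraccaroli, Parissis and
Vitturi~[1], which extends work of Tao and Wright [20]. There we build
the homeomorphism from singular functions, as in [9], [11], using a
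thin perfect set (compare Hare and Klemes~[5]). In the counterexample,
the passage from Riesz products to additive energy and Freiman's
theorem follows Green and Sanders [4]. That additive structure forces a
measure to look uniform at some scale is a principle familiar from
Hochman's work [6].

Section 2 contains the statements, Section 3 the known facts we need,
and Section 4 the proofs. Section 5 describes what remains open.

\head{2. Statement of Results}

In several variables the range of $p$ can be closed.

\stmt{Theorem 1}{Let $d\geq2$, and let $f\in C(\T^d)$ be a real function
that is not constant on any nonempty open set. Then there is a
self-homeomorphism $h$ of $\T^d$ such that $f\circ h\in A(\T^d)$ and
$\|f\circ h\|_A\leq C_d\|f\|_\infty$. In particular,
$f\circ h\in M_p(\T^d)$ for all $1\leq p\leq\infty$.}

For $a\geq0$ put $\Phi_a(t)=t\log^a(e+t)$. We write $m\in W_a(\Gamma)$,
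and say that $m$ is of weak type $L\log^aL$, if there is a constant $c$
such that
$$
\mes\{x\in G:|Qu(x)|>\lambda\}\leq c\int_G\Phi_a(|u|/\lambda)
\eqno(1)
$$
for all $\lambda>0$ and all bounded $u$ with bounded support. Thus $W_0$
consists of the multipliers of weak type $(1,1)$. Every $W_a$ is
contained in $\bigcap_{1<p<\infty}M_p$ (Section 3, A). In the next two
theorems $\Gamma$ is $\R$ or $\T$.

\stmt{Theorem 2}{Let $K$ be a family of bounded functions on $\Gamma$
that is uniformly equicontinuous on every bounded interval. Then there
is a self-homeomorphism $h$ of $\Gamma$ such that
$f\circ h\in W_{1/2}(\Gamma)$ for all $f\in K$.}

\stmt{Theorem 3}{There is a bounded real continuous function $f$ on
$\Gamma$ such that $f\circ h\notin W_a(\Gamma)$ for every
self-homeomorphism $h$ of $\Gamma$ and every $a<1/2$. In particular,
$f\circ h$ is never of weak type $(1,1)$.}

Theorem 3 contains the result of [15]. On $\T$ the function we construct
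is constant on no interval, so Theorem 1 is false for $d=1$. Nor does
Theorem~1 extend to compact families, even in weak form.

\stmt{Theorem 4}{Let $d\geq1$ and $0<\alpha<1/2$. For every
self-homeomorphism $h$ of $\T^d$ there is a real
$f\in\mathrm{Lip}_\alpha(\T^d)$ with
$\widehat{f\circ h}\notin l^{1,\infty}(\Z^d)$, and hence
$f\circ h\notin W_0(\T^d)$.}

For $d=1$ this also answers a question from [11, \S1]: the estimate
$\widehat{f\circ h}(k)=O(1/|k|)$ cannot in general be attained for all
$f$ with a given modulus of continuity.

\head{3. Preliminaries}

A. The classes $W_a$ increase with $a$. They are invariant under
translations and reflections, and on $\R$ under dilations. Splitting $u$
at height $\lambda$, and applying (1) to the large part and Plancherel's
theorem to the small part, we get $W_a\subset M_p$ for $1<p<2$. Duality
gives the remaining $p$.

Let $[m]$ be the infimum of those $c>0$ for which
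$\mes\{|Qu|>c\}\leq\int\Phi_{1/2}(|u|)$ for all $u$. This functional is
homogeneous, and it is finite exactly when $m\in W_{1/2}$. For boundedly
convergent series,
$$
\Big[\sum m_j\Big]^{1/2}\leq\sum\,[m_j]^{1/2}.
\eqno(2)
$$
Indeed, let $c_j>[m_j]$, $S=\sum\sqrt{c_j}<\infty$ and
$w_j=\sqrt{c_j}/S$. Then $\sum c_j/w_j=S^2$, $\sum w_j=1$, and
$\mes\{|Q_ju|>c_j/w_j\}\leq\int\Phi_{1/2}(w_j|u|)\leq w_j\int\Phi_{1/2}(|u|)$.

\medskip
B. Call a closed null set $\Xi\subset\R$ a \emph{Zygmund set} if the sets
$\Lambda=\{\lfloor2^n\xi\rfloor:\xi\in\Xi\}$, $n\in\Z$, satisfy
$$
\Big(\sum_{k\in\Lambda}|\widehat u(k)|^2\Big)^{1/2}\leq Z\|u\|_{L\log^{1/2}L(\T)}
\eqno(3)
$$
with one constant $Z$. Finite sets are Zygmund sets, a finite union of
Zygmund sets is one, and a translation at most doubles $Z$. We use the
following case of [1, Theorem A]. There is an integer $r$ such that, if
$\Xi$ is a Zygmund set and $|m^{(i)}(\xi)|\leq\dist(\xi,\Xi)^{-i}$ for
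$\xi\notin\Xi$ and $0\leq i\leq r$, then $[m]\leq C(Z)$. In particular,
$$
[m]\leq C(Z)\|m\|_\infty
\eqno(4)
$$
if $m$ is constant on each interval complementary to $\Xi$.

A set of nonzero integers with distinct $2$-adic valuations satisfies no
nontrivial relation with coefficients $0,\pm1$. Such sets are Sidon sets
with an absolute constant (see [3]), so by Rudin's inequality [17] they
satisfy (3) with an absolute constant.

\medskip
C. Estimate (4) also holds on $\T$, for a $1$-periodic $m$ that is
constant on each component of $(0,1)\setminus\Xi$. To see this, take a
smooth $\chi$ supported in $[-1/4,1/4]$ with $\int\chi=1$. Apply B to
$m\widehat\chi1_{[j,j+1)}$ and the set $(\Xi\cup\{0,1\})+j$, and sum
over $j$ by (2). Since $\widehat\chi$ is a Schwartz function, we get
$[m\widehat\chi]\leq C(Z)\|m\|_\infty$ on $\R$. The operator with symbol
$m\widehat\chi$ sends $\sum u(n)1_{[n-1/2,n+1/2)}$ to a function equal to
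$Qu(n)$ on $[n-1/4,n+1/4]$, and the claim follows.

\medskip
D. Distance on $\T^d$ is the maximum of the coordinate distances, and
balls are open. For a self-homeomorphism $\psi$ put
$|\psi|=\max_x\dist(x,\psi(x))$. Then $|\psi^{-1}|=|\psi|$ and
$|\psi\circ\varphi|\leq|\psi|+|\varphi|$. We use two standard facts.

(i) Let $d\geq2$. In a connected open set $V\subseteq\T^d$, any tuple of
distinct points can be carried to any other such tuple of the same length
by a homeomorphism that is the identity outside a compact subset of $V$.

(ii) The products $\varphi_k\circ\dots\circ\varphi_1$ converge uniformly
to a homeomorphism if each $|\varphi_k|$ is small enough in terms of the
preceding factors. (Make both the products and their inverses change by
at most $2^{-k}$.) The same holds for
$\varphi_1\circ\dots\circ\varphi_k$.

\medskip
E. The Balog--Szemer\'edi and Freiman theorems (see [19, Ch.~2 and~5])
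give the following. For every $c>0$ there are $M,D$ such that a finite
set $\mathcal A\subset\Z$ containing at least $c|\mathcal A|^3$ solutions
of $a_1+a_2=a_3+a_4$ has a subset $\mathcal B$ with
$|\mathcal B|\geq|\mathcal A|/M$ and
$$
\mathcal B\subseteq\{v_0+x_1v_1+\dots+x_Dv_D:\ x_i\in\Z,\ 0\leq x_i<l_i\},
\qquad l_1\cdots l_D\leq M|\mathcal A|,
$$
for some integers $v_i$ and $l_i\geq1$.

\medskip
F. Let $\mathcal N_k$ be the set of $n\in\{-1,0,1\}^k$ with
$\sum n_i=1$. Put $|n|=\sum|n_i|$ and $n\cdot\xi=\sum n_i\xi_i$. We call
$n\in\mathcal N_k$ \emph{nontrivial} if $|n|>1$.

\head{4. Proofs of the Theorems}

We begin with five lemmas for Theorem 1. In them $d\geq2$, all functions
are real and continuous, and $0<\rho<1/10$. Constants $C$ depend only on
$d$, and constants $C(\eta)$ only on $d$ and $\eta$.

\stmt{Lemma 1}{Let $0<\eta<1/2$. Let $X\subseteq U\subset\T^d$, where $X$
is compact and $U$ is open and contains no ball of radius $\rho$. Then
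there are a homeomorphism $\psi$, equal to the identity outside $U$, and
a function $u$ such that $|\psi|\leq C\rho$, $\|u\|_A\leq C(\eta)$, and
$$
0\leq u\leq1,\qquad u\geq1-\eta\ \text{ on }\psi(X),\qquad
u\leq\eta\ \text{ outside }U.
$$}

\emph{Proof.} We may assume $X\neq\varnothing$. Take an open $V$ with
$X\subset V\subset\overline V\subset U$, and $0<R<1/10$ with
$3R<\dist(V,\T^d\setminus U)$. Cut $\T^d$ into equal cubes $P$ with side
between $2\rho$ and $4\rho$. Refine this grid to one of step $s$, with
$1/s$ even, $s<\min(\rho,R/2)$ and $(1-s/R)^{d-1}>1-\eta$.

Let $z_1,\dots,z_N$ be the centers of the small closed cubes that meet
$\overline V$. Move each face of each of these cubes outwards by less
than $s/4$, so that the $2dN$ coordinates of the faces, together with
$1$, become rationally independent. We get open boxes $B_1,\dots,B_N$
that cover $\overline V$ and have closures in $U$. They split into $2^d$
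families of disjoint boxes, and $z_i\notin\overline{B_l}$ for $l\neq i$.

Fix $j\leq d$, and let $c_1,\dots,c_{2N}$ be the centers of the faces
orthogonal to the $j$th axis. Put $\kappa=\eta/d$,
$\Delta_t(x)=(1-\dist(x,\Z)/t)_+$, and
$$
\Psi(x)=\Delta_\tau(x_j)\prod_{l\neq j}\Delta_R(x_l),\qquad
u_j(x)=\sum_{n\in\mathcal N_{2N}}\kappa^{|n|-1}\Psi(x-n\cdot c).
$$
Choose $\tau<R$ so small that the translates $\Psi(x-n\cdot c)$,
$n\in\{-1,0,1\}^{2N}$, have disjoint supports. Then $0\leq u_j\leq1$, and
$u_j>1-\eta$ on the faces in question. The terms with $|n|=1$ are
supported in $U$, so $u_j\leq\kappa$ outside $U$. Further,
$$
\widehat{u_j}(k)=\kappa^{-1}\widehat\Psi(k)\int_0^1
\prod_{i}\big(1+2\kappa\cos2\pi(\theta-k\cdot c_i)\big)\,
e^{-2\pi i\theta}\,d\theta .
$$
Both $\widehat\Psi$ and the product are nonnegative. Since
$\Psi(n\cdot c)=0$ for $n\neq0$, we have
$\sum_k\widehat\Psi(k)\prod_i(\dots)=\Psi(0)=1$ for every $\theta$. Hence
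$\|u_j\|_A\leq1/\kappa$. Put $u=1-\prod_j(1-u_j)$. Then $0\leq u\leq1$,
$\|u\|_A\leq C(\eta)$, $u\leq\eta$ outside $U$, and the open set
$O=\{u>1-\eta\}$ contains every $\partial B_i$.

It remains to move $X$ into $O$. Each open cube $P$ has a point outside
$U$. So each component of $V\cap P$ has a boundary point outside $V$, and
therefore contains an open set disjoint from $X$. By D(i), a
homeomorphism acting inside these components moves $X$ off all the
points $z_i$. The image of $X$ stays in $V$.

Now treat the boxes one at a time. In $B_i$ apply a radial homeomorphism
with center $z_i$, fixed on $\partial B_i$, which pushes the part of the
current image of $X$ lying in $B_i$ into $O$. This is possible because
that image misses $z_i$; afterwards it still misses all the $z_l$. After
step $i$ the image lies in $O\cup B_{i+1}\cup\dots\cup B_N$, and at the
end it lies in $O$. If the boxes are taken family by family, the total
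displacement is at most $4\rho+2^{d+1}s$. The lemma is proved.

\stmt{Lemma 2}{Let $0<\eta<1$. Suppose that $|v|\leq1$ and that $v$ has a
zero in every ball of radius $\rho$. Then there are a homeomorphism
$\psi$ and a function $u$ with $|\psi|\leq C(\eta)\rho$,
$\|u\|_A\leq C(\eta)$ and $|v\circ\psi-u|\leq\eta$.}

\emph{Proof.} Let $k=\lceil4/\eta\rceil$. For $i=1,\dots,k$ in turn,
apply Lemma 1, with $1/k$ in place of $\eta$, to $X=\{v\geq i/k\}$ and
$U=\{v>(i-1)/k\}$. Call the results $\psi_i,u_i$, and replace $v$ by
$v\circ\psi_i^{-1}$. The zero set of $v$ never changes. The steps after
the $i$th take place inside $\{v>i/k\}$, so they change neither
$\{v\geq i/k\}$ nor $\{v>(i-1)/k\}$. Hence for the final $v$ we have
$u_i\geq1-1/k$ where $v\geq i/k$, and $u_i\leq1/k$ where $v\leq(i-1)/k$.
It follows that $|v_+-k^{-1}\sum u_i|\leq2/k$. Now repeat the procedure
for $-v$, which does not change $v_+$. The lemma follows.

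\medskip
To iterate Lemma 2 we must keep producing zeros of the error. For this
the approximating function has to stay inside the local range of the
function approximated, with room to spare. We write $g\prec_{\eps,r}F$
if every point $x$ lies in a connected set $Y_x$ such that
$$
\mathrm{diam}\,Y_x\leq r,\qquad \osc_{Y_x}F\leq12\eps,\qquad
F(Y_x)\supseteq[g(x)-\eps,\,g(x)+\eps].
$$
This implies $|F-g|\leq12\eps$. It also implies
$g\circ\psi\prec_{\eps,r+2|\psi|}F\circ\psi$ for every homeomorphism
$\psi$.

\stmt{Lemma 3}{Suppose that $\osc_BF>10\eps$ for every ball $B$ of radius
$r$. Then there is a function $F^*$ with $|F^*-F|\leq4\eps$ such that
$g\prec_{\eps,4r}F$ whenever $|g-F^*|\leq\eps$.}

\emph{Proof.} From each point $x$ there issues a segment $\gamma_x$ of
length less than $r$ on which $|F-F(x)|\leq5\eps$, with equality at the
far end. So $F(\gamma_x)\supseteq[t_x-2\eps,t_x+2\eps]$, where $t_x$ is
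one of $F(x)\pm3\eps$. Cover $\T^d$ by finitely many balls $B_i$, with
centers $x_i$ and radii at most $r$, on which $|F-F(x_i)|\leq\eps$. Take
a subordinate partition of unity $\lambda_i$, and put
$F^*=\sum\lambda_it_{x_i}$. Then $|F^*-F|\leq4\eps$.

Let $Y_x$ be the union of the sets $B_i\cup\gamma_{x_i}$ over all $i$ with
$x\in B_i$. It is connected, its diameter is at most $4r$, and
$|F-F(x)|\leq6\eps$ on it. Since $F(Y_x)$ is an interval, it contains
$[F^*(x)-2\eps,F^*(x)+2\eps]$. The lemma is proved.

\stmt{Lemma 4}{Let $g\prec_{\eps,r}F$. For every $\rho$ there is a
homeomorphism $\varphi$ such that $|\varphi|\leq Cr$,
$|F\circ\varphi-g|\leq C\eps$, and in every ball of radius $\rho$ the
function $F\circ\varphi-g$ takes a value above $\eps/2$ and a value below
$-\eps/2$.}

\emph{Proof.} There are open sets $O_1,\dots,O_q$, $q\leq C$, such that
every $Y_x$ lies in one of them, and every component of every $O_i$ has
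diameter at most $Cr$ and $F$-oscillation at most $50\eps$. Indeed, take
the sets $V\cap F^{-1}(H)$, where $H$ is the complement of $50\eps\Z$ or
of $50\eps(\Z+\frac12)$, and $V$ is the union of the open cubes of a grid
with step between $4r$ and $8r$, or of one of its half-step shifts. (If
$r>1/20$, take $V=\T^d$.)

Choose disjoint finite sets $S_+$ and $S_-$, each meeting every ball of
radius $\rho$. For $x\in S_\pm$ choose $i(x)$ with
$Y_x\subseteq O_{i(x)}$. In the component of $O_{i(x)}$ containing $x$
choose $y_x$ with $\pm(F(y_x)-g(x))>\eps/2$. This is an open condition,
so all the points $x,y_x$ can be taken distinct. By D(i) there is a
homeomorphism $\varphi_i$, acting inside the components of $O_i$, which
sends $x$ to $y_x$ if $i(x)=i$, and fixes $x$ and $y_x$ if $i(x)\neq i$.
Then $\varphi=\varphi_q\circ\dots\circ\varphi_1$ sends each $x$ to $y_x$,
$|\varphi|\leq Cr$, and $|F\circ\varphi-F|\leq50q\eps$. The lemma is
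proved.

\medskip
Now fix $f$. Let $h$ be a homeomorphism and $g\in A(\T^d)$. We say that
the pair $(h,g)$ is of the \emph{first kind} with parameters $(\eps,r)$
if $g\prec_{\eps,r}f\circ h$, and of the \emph{second kind} if
$g\circ h^{-1}\prec_{\eps,r}f$. In both cases $|f\circ h-g|\leq12\eps$.
Let $\omega_*(r)$ be the infimum of $\osc_Bf$ over balls of radius $r/4$.

\stmt{Lemma 5}{Let $(h,g)$ be a pair of either kind with parameters
$(\eps,r)$, and let $r'>0$. Then there is a pair $(h',g')$ of the first
kind with parameters $(\eps/100,r')$ such that $\|g'-g\|_A\leq C\eps$.
Moreover, $h'=h\circ\varphi\circ\psi$ if $(h,g)$ is of the first kind and
$h'=\varphi\circ h\circ\psi$ if it is of the second, where
$|\varphi|\leq Cr$ and $|\psi|\leq r'$. If $\eps<\omega_*(r'')$, then
$(h',g')$ can instead be made of the second kind with parameters
$(\eps/100,r'')$.}

\emph{Proof.} Put $\eps'=\eps/100$, and let $\rho$ be small in terms of
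$g$, $\eps$ and $r'$. For a pair of the first kind, apply Lemma 4 to $g$
and $f\circ h$, and put $h_1=h\circ\varphi$. For a pair of the second
kind, apply it to $g\circ h^{-1}$ and $f$, with a radius so small that the
$h$-image of every $\rho$-ball contains a ball of that radius, and put
$h_1=\varphi\circ h$. In both cases $F=f\circ h_1$ satisfies
$|F-g|\leq C\eps$, and $F-g$ takes values above $\eps/2$ and below
$-\eps/2$ in every $\rho$-ball.

As $\rho$ is small, the oscillation of $F$ on every $\rho$-ball exceeds
$10\eps'$. Let $F^*$ be given by Lemma 3 for $F,\eps',\rho$. Then
$|F^*-g|\leq C_1\eps$ with $C_1=C_1(d)\geq1$, and $F^*-g$ has a zero in
every $\rho$-ball. Apply Lemma 2 to $v=(F^*-g)/(C_1\eps)$ with
$\eta=1/(200C_1)$. Put $g'=g+C_1\eps u$ and $h'=h_1\circ\psi$. Since
$|\psi|\leq C\rho$, we may assume that $|\psi|\leq r'$ and
$|g\circ\psi-g|\leq\eps'/2$. Then
$$
|g'\circ\psi^{-1}-F^*|\leq\eps'.
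\eqno(5)
$$
By Lemma 3, $g'\circ\psi^{-1}\prec_{\eps',4\rho}F$. Hence
$g'\prec_{\eps',C\rho}f\circ h'$, and we may assume $C\rho\leq r'$.

For the last assertion use $F^*=f^*\circ h_1$ instead, where $f^*$ is
given by Lemma 3 for $f,\eps',r''/4$. The same argument gives (5), which
now reads $|g'\circ(h')^{-1}-f^*|\leq\eps'$. The lemma is proved.

\medskip
\emph{Proof of Theorem 1.} By the assumption on $f$ and compactness,
$\omega_*(r)>0$ for all $r>0$. Let $g_0$ be the midpoint of the range of
$f$, and $\eps_0=\frac12\osc f$. Taking $Y_x=\T^d$, we see that
$(\mathrm{id},g_0)$ is of both kinds with parameters $(\eps_0,1)$.

Suppose that we have a pair $(h_k,g_k)$ of the second kind whose second
parameter is $r_k$. Choose any $\rho_k>0$ and apply Lemma 5 with
$r'=\rho_k$. This gives a pair of the first kind and a homeomorphism
$\varphi=\varphi_k$. Having seen $\varphi_k$, choose any $r_{k+1}>0$.
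Apply Lemma 5 repeatedly with $r'=\rho_k/2,\rho_k/4,\dots$. Each time
$\eps$ is divided by $100$, so eventually $\eps<\omega_*(r_{k+1})$. One
more application gives a pair $(h_{k+1},g_{k+1})$ of the second kind with
second parameter $r_{k+1}$, and
$$
h_{k+1}=\varphi_k\circ h_k\circ\chi_k,\qquad
|\varphi_k|\leq Cr_k,\qquad|\chi_k|\leq C\rho_k .
$$
Thus
$h_{k+1}=(\varphi_k\circ\dots\circ\varphi_0)\circ(\chi_0\circ\dots\circ\chi_k)$.
The number $r_{k+1}$ is chosen after $\varphi_0,\dots,\varphi_k$, and
$\rho_{k+1}$ after $\chi_0,\dots,\chi_k$. By D(ii) we can make both
products converge to homeomorphisms. Then $h_k$ converges uniformly to a
homeomorphism $h$.

The $n$th application of Lemma 5 changes $g$ by at most
$C\,100^{-n}\eps_0$ in $A(\T^d)$. So $g_k$ converges in $A(\T^d)$ to a
function of norm at most $C\|f\|_\infty$. Since $f\circ h_k-g_k\to0$
uniformly, this function is $f\circ h$. Theorem 1 is proved.

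\bigskip
\emph{Proof of Theorem 2.} We first construct a perfect Zygmund set. For
$l\geq1$ choose integers $p(l)<l$ so that every integer occurs infinitely
often. Put
$$
\xi_l=(-4)^{-l}\quad(l\leq0),\qquad
\xi_l=\xi_{p(l)}+4^{-l}\quad(l\geq1),
$$
and let $E$ be the closure of $\{\xi_l\}$. Then $E$ is perfect and
unbounded in both directions, and $\xi_l$ is an odd multiple of $4^{-l}$.

Fix $n,l\in\Z$, and follow the chain $l>p(l)>\dots$ down to its first
nonpositive term. Note that $2^n\sum_{2i>n}4^{-i}\leq2/3$. If $j$ is the
first term of the chain with $2j\leq n$, then
$0\leq2^n(\xi_l-\xi_j)\leq2/3$. If there is no such term, then
$|2^n\xi_l|\leq2/3$. Hence
$$
2^nE\subseteq[-\tfrac23,\tfrac23]\cup\bigcup_{2j\leq n}\big(2^n\xi_j+[0,\tfrac23]\big).
$$
The numbers $2^n\xi_j$ here are integers with distinct $2$-adic
valuations, which gives (3). The same inclusion shows that a bounded part
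of $E$ has measure $O(n2^{-n})$ as $n\to\infty$. So $E$ is a Zygmund set.

Let $\Gamma=\R$. By the Lemma in [12, Sec.~4], a preliminary
homeomorphism makes $K$ uniformly equicontinuous on all of $\R$. Let
$\omega$ be the common modulus of continuity. Enumerate the open
intervals with rational endpoints as $J_1,J_2,\dots$. Choose $t_\nu$ so
that $E+t_\nu$ meets $J_\nu$. Let $s_\nu$ be the distribution function of
a continuous probability measure carried by $(E+t_\nu)\cap J_\nu$. Let
$h_0$ be a continuous nondecreasing map of $\R$ onto $\R$ that is
constant on the intervals complementary to $E$. For $0<c_\nu\leq2^{-\nu}$
put
$$
h_\nu=h_0+\sum_{i\leq\nu}c_is_i,\qquad h=\lim h_\nu .
$$
Then $h$ is continuous, strictly increasing and onto.

For $f\in K$ the function $m_\nu=f\circ h_\nu-f\circ h_{\nu-1}$ is
bounded by $\omega(c_\nu)$. It is constant on the intervals complementary
to the Zygmund set $E\cup(E+t_1)\cup\dots\cup(E+t_\nu)$. By (4),
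$[m_\nu]\leq C_\nu\omega(c_\nu)$ with $C_\nu$ independent of $f$ and of
the $c_i$, and also $[f\circ h_0]<\infty$. Choose $c_\nu$ so that
$C_\nu\omega(c_\nu)\leq4^{-\nu}$. Then (2) gives $[f\circ h]<\infty$.

For $\Gamma=\T$ use only the intervals $J_\nu\subset(0,1)$, take $h_0=0$,
and replace $c_1$ by $1-\sum_{\nu\geq2}c_\nu$. Then $h$ is a homeomorphism
of $[0,1]$, and so of $\T$. The same estimates hold by Section 3, C.
Theorem 2 is proved.

\bigskip
We turn to Theorem 3. The function $f$ will be a sum of sawtooth
functions of rapidly decreasing heights. Weak type will force the teeth
of each height to be arranged additively (Lemmas 6 and 7). For equally
spaced teeth this makes $h$ nearly affine on some interval (Lemma 8). The
teeth of the next height will be placed so as to forbid this (Lemma 9).
From now on $\Gamma$ is $\R$ or $\T$, and functions on $\T$ are regarded
as periodic functions on $\R$.

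\stmt{Lemma 6}{For $\eps,c>0$ and $0\leq a<1/2$ there is $k\geq3$ with
the following property. If a bounded continuous $m$ satisfies \emph{(1)},
and $|m(\xi_i)-m(\xi_i')|\geq\eps$ for $i=1,\dots,k$, then
$|m(n\cdot\xi)-m(n\cdot\xi')|>2^{-k}$ for some nontrivial
$n\in\mathcal N_k$.}

\emph{Proof.} For $\theta\in\T^k$ put
$$
P(\theta)=\sum_{n\in\mathcal N_k}2^{-|n|}e^{2\pi in\cdot\theta},\qquad
P_\xi(\theta)=\sum_{n\in\mathcal N_k}2^{-|n|}m(n\cdot\xi)e^{2\pi in\cdot\theta}.
$$
Since $P(\theta)=\int_0^1\prod_i(1+\cos2\pi(\theta_i+t))e^{-2\pi it}dt$,
we have $\|P\|_1\leq1$ and $\|P\|_\infty\leq2^k$.

We use de Leeuw's transference argument. Apply (1) to
$u(x)=P(\theta+x\xi)1_{[0,R)}(x)$. By Plancherel's theorem and the
continuity of $m$, the function $Qu$ differs from
$P_\xi(\theta+x\xi)1_{[0,R)}(x)$ by $o(R^{1/2})$ in $L^2(G)$, uniformly in
$\theta$. Integrating in $\theta$, dividing by $R$ and letting
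$R\to\infty$, we get
$$
\mes\{|P_\xi|>\lambda\}\leq c\int_{\T^k}\Phi_a(|P|/\lambda)
\leq c(k+1)^a/\lambda,\qquad\lambda\geq1.
\eqno(6)
$$
The same holds for $\xi'$.

If the conclusion fails, then $P_\xi-P_{\xi'}$ differs by at most $1$
from $\frac12\sum_j(m(\xi_j)-m(\xi_j'))e^{2\pi i\theta_j}$. By the
Paley--Zygmund inequality, the modulus of this expression is at least
$\eps\sqrt k/3$ on a set of measure at least $1/8$. For large $k$ this
contradicts (6) with $\lambda=\eps\sqrt k/8$. The lemma is proved.

\medskip
Fix two sequences as follows. Let $\eps_1=1$. Given $\eps_j$, let $k_j$
be the number from Lemma 6 for $\eps=\eps_j/2$, $c=j$ and
$a=\frac12-\frac1{j+1}$, and put $\eps_{j+1}=\min(\eps_j,2^{-k_j})/20$.

Functions and measures given on $[0,1]$ will be extended to $\R$ by zero
if $\Gamma=\R$, and periodically if $\Gamma=\T$. By Section 3, A, it is
enough to consider increasing homeomorphisms $h$ with $h(0)=0$ and
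$h(1)=1$ (lifted to $\R$ if $\Gamma=\T$). For a measure $\sigma$ put
$\sigma^h(I)=\sigma(h(I))$.

Let $\eta(k)=6^{-k}/(8k)$. We say that a measure $\nu$ satisfies
$R(k,\mu_*)$ if the following holds. Whenever $\mu\geq\mu_*$ and
$I_1,\dots,I_k\subseteq[0,1]$ are closed intervals with
$\nu(I_i)\geq\mu$, there is a nontrivial $n\in\mathcal N_k$ with
$$
\nu(n_1I_1+\dots+n_kI_k)\geq\eta(k)\mu .
$$

\stmt{Lemma 7}{Let $\sigma_j$ be continuous probability measures on
$[0,1]$, and let $\mu_j>0$. There is a real $f\in C[0,1]$ with
$f(0)=f(1)=0$ such that, if $f\circ h\in W_a$ for some $a<1/2$, then
$\sigma_j^h$ satisfies $R(k_j,\mu_j)$ for all large $j$.}

\emph{Proof.} Put $f=\sum\eps_jf_j$, where
$f_j(x)=\dist(N_j\sigma_j([0,x]),2\Z)$. The even integers $N_j$ are chosen
inductively so that, with $V_j=(2k_j+1)\sum_{l<j}N_l$,
$$
N_j\mu_j\geq4+8V_j/\eps_j,\qquad V_j\leq\eta(k_j)\mu_jN_j .
$$
Let $m=f\circ h\in W_a$. For large $j$, Lemma 6 applies to $m$ with
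$\eps=\eps_j/2$ and $k=k_j$. Fix such a $j$, and write $\nu=\sigma_j^h$,
$N=N_j$, $V=V_j$ and $m_j=\sum_{l\leq j}\eps_lf_l\circ h$. The variation
of $m_{j-1}$ on $[-k,k+1]$ is at most $V$. The variation of $f_j\circ h$
on an interval $J$ is $N\nu(J)$. Also
$0\leq m-m_j\leq\min(\eps_j,2^{-k})/19$.

Let $\nu(I_i)\geq\mu\geq\mu_j$. Then $I_i$ contains at least $N\mu-2$
nonoverlapping intervals over which $f_j\circ h$ changes by $\pm1$. Over
at most $4V/\eps_j$ of them, $m_{j-1}$ changes by more than $\eps_j/4$.
This leaves at least $N\mu/2$ intervals $[\xi_i,\xi_i']$ with
$|m(\xi_i)-m(\xi_i')|\geq\eps_j/2$. Choose one of them uniformly at
random, independently for each $i$. By Lemma 6, we always have
$|m_j(n\cdot\xi)-m_j(n\cdot\xi')|>2^{-k-1}$ for some nontrivial $n$.

Now fix $n$, put $J_n=\sum n_iI_i$, and pass from $\xi$ to $\xi'$ one
coordinate at a time. When the other choices are fixed, the possible
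steps in coordinate $i$ run over nonoverlapping subintervals of $J_n$.
Hence
$$
\mathbb E\,|m_j(n\cdot\xi)-m_j(n\cdot\xi')|\leq
k\cdot\frac2{N\mu}\big(N\nu(J_n)+V\big).
$$
Summing over the nontrivial $n$, of which there are fewer than $3^k$, we
get $\max_n\nu(J_n)+V/N\geq2\eta(k)\mu$. Since $V/N\leq\eta(k)\mu$, the
lemma follows.

\medskip
Call an interval $U\subseteq[0,1]$ \emph{$\beta$-flat} if
$|h-\ell|\leq\beta|h(U)|$ on $U$, where $\ell$ is the affine function
that agrees with $h$ at the endpoints of $U$.

\stmt{Lemma 8}{For any integers $k_j'\geq3$ and numbers $0<\beta_j<1$
there are positive numbers $\mu_j\to0$ with the following property. Let
$\nu=\sigma^h$, where $\sigma$ is Lebesgue measure on $[0,1]$. If $\nu$
satisfies $R(k_j',\mu_j)$ for all large $j$, then for infinitely many $j$
there is a $\beta_j$-flat interval $U$ with $|h(U)|\geq\mu_j$.}

\emph{Proof.} Cut $[0,1]$ into cells $[a\delta,(a+1)\delta]$, where
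$1/\delta$ is an integer, and identify each cell with its index $a$. Let
$N(i)$ be the number of cells of $\nu$-measure at least $2^{-i}$.

\emph{Step 1: additive structure.} Suppose that $\nu$ satisfies
$R(k,\mu)$ with $\mu=2^{-s}$, and that $N(i)\leq2^{i-s}L$ for $i\geq s$,
where $L=N(s)>0$. Let $\mathcal A$ be the set of the $L$ cells of measure
at least $\mu$. Let $\mathcal A^*$ be the set of integers $a$ with
$|a\delta|\leq k$ and $\nu([(a-k)\delta,(a+k)\delta])\geq\eta(k)\mu$. Each
such interval contains an integer translate of a cell of measure at least
$\eta(k)\mu/(2k)$. Hence $|\mathcal A^*|\leq C(k)L$.

For every $a\in\mathcal A^k$ some nontrivial $n$ has
$n\cdot a\in\mathcal A^*$. One $n$ serves at least $3^{-k}L^k$ tuples, and
it has two coordinates equal to $1$. Fixing the other entries suitably, we
find $x$ such that $a+a'\in\mathcal A^*+x$ for at least $3^{-k}L^2$ pairs
in $\mathcal A^2$. By the Cauchy--Schwarz inequality, $\mathcal A$
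contains at least $c(k)L^3$ solutions of $a_1+a_2=a_3+a_4$. Let $M_j,D_j$
be the constants of Section 3, E for $c=c(k_j')$.

\emph{Step 2: parameters.} Put $b_j=\lceil2/\beta_j\rceil$. If $U$ is not
$\beta_j$-flat, then at one of the points dividing $U$ into $b_j$ equal
parts $I$ we have $|h-\ell|\geq\beta_j\nu(U)/2$. So the vector
$(\nu(I)/\nu(U))_I$ is bounded away from the uniform one, and
$$
\sum_I\nu(I)^{1/2}\leq b_j^{1/2-\theta_j}\nu(U)^{1/2}
\eqno(7)
$$
with $\theta_j>0$ depending only on $\beta_j$.

Choose $1/2\geq\gamma_0\geq\gamma_1\geq\dots>0$ with
$\gamma_{j-1}(2D_j+4)\leq\theta_j$. Below, $C_j$ denotes constants that
depend only on the numbers chosen so far. Let $P_j\geq4M_j$ be a power of
$b_j$, large in terms of these constants. Define the integer $q_j$ by
$P_j^{2D_j+4}\leq2^{q_j}<2P_j^{2D_j+4}$. Put $S=2/\gamma_1+1$, and choose
integers $0=s_0<s_1<\dots$ so that
$$
s_j-s_{j-1}\geq q_j,\quad
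2^{-\gamma_{j-1}(s_j-s_{j-1})}\leq2^{-j-1}\gamma_j,\quad
2^{s_j/2}\geq4SM_jP_j^{D_j+1}.
$$
Put $\mu_j=2^{-s_{j+1}}$. Let $w$ be the continuous function with $w(0)=0$
and slope $\gamma_j$ on $[s_j,s_{j+1}]$. Summing geometric series, first
up to $s_{j+2}$ and then over each later interval, we get
$$
\sum_{i\geq t}2^{w(t)-w(i)}\leq2/\gamma_{j+1}+1,\qquad
t=0,1,\dots,s_{j+1}.
\eqno(8)
$$

\emph{Step 3: choice of the level.} Let $s\geq0$ maximize
$N(s)2^{w(s)-s}$, and put $\mu=2^{-s}$, $L=N(s)$. Then
$$
N(i)\leq2^{i-s}\,2^{w(s)-w(i)}L\qquad\text{for all } i\geq0.
\eqno(9)
$$
We have $\sum_iN(i)2^{-i}\geq1$, and $\sum_i2^{-w(i)}\leq S$ by (8). So
the maximum is at least $1/S$, and $L\geq2^{s/2}/S$. Define $j$ by
$s_j\leq s<s_{j+1}$. Since $\nu$ is continuous, $j\to\infty$ as
$\delta\to0$. It therefore suffices to derive a contradiction from the
assumption that $R(k_j',\mu_j)$ holds and no interval of measure at least
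$\mu_j$ is $\beta_j$-flat. We drop the index $j$ from $M,D,P,q,b,\theta$,
and note that $L\geq4MP^{D+1}$.

Call a cell \emph{heavy} if its measure is at least $2^q\mu$. Since
$w(s)-w(s-q)\leq\gamma_{j-1}q$, estimate (9) shows that there are at most
$2^{-q/2}L\leq LP^{-D-2}$ heavy cells. By (8) and (9), the other cells
have total measure at most
$$
\sum_{i>s-q}2^{1-i}N(i)\leq C_jL\mu\,2^{\gamma_{j-1}q}\leq C_jL\mu P^{\theta}.
\eqno(10)
$$

\emph{Step 4: the contradiction.} By (9), Step 1 applies. Let
$\mathcal B\subseteq\mathcal A$ be the set from Section 3, E. Fix a
representation of each of its elements, and cut each range $[0,l_i)$ into
$P$ equal parts. This divides $\mathcal B$ into $P^D<|\mathcal B|$
classes. Let $t$ be the least distance between two distinct elements of
one class. Then any $t$ consecutive integers contain at most $P^D$
elements of $\mathcal B$. Also $t=\sum x_iv_i$ with $|x_i|<l_i/P$, so the
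set $\mathcal B^+=\mathcal B+t\{-P,\dots,P\}$ has at most $3^DML$
elements.

Group the cells into consecutive windows $U$, each made of $P$ parts of
$t$ cells. Discard the last window if it is incomplete, and discard all
windows that contain a heavy cell. This removes at most
$P^{D+1}+L/P\leq L/(2M)$ elements of $\mathcal B$, so at least $L/(2M)$
remain.

For a part $I$ of a remaining window $U$, let $m_I$ be the number of
elements of $\mathcal B$ in $I$, and put $m_U=\max_{I\subset U}m_I$. Then
$U$ contains at least $Pm_U$ elements of $\mathcal B^+$, whence
$\sum m_U\leq3^DML/P$. Also $\nu(I)\geq m_I\mu$, so
$m_I\leq(m_U\nu(I)/\mu)^{1/2}$. An interval containing a cell of
$\mathcal B$ has measure at least $\mu\geq\mu_j$, so it is not
$\beta_j$-flat. Iterating (7) along the $b$-adic subdivision of $U$, we
obtain
$$
\sum_{I\subset U,\ m_I>0}\nu(I)^{1/2}\leq P^{1/2-\theta}\nu(U)^{1/2}.
$$
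Hence, by the Cauchy--Schwarz inequality and (10),
$$
\frac L{2M}\leq\sum m_I\leq
\mu^{-1/2}P^{1/2-\theta}\Big(\sum m_U\Big)^{1/2}\Big(\sum\nu(U)\Big)^{1/2}
\leq C_jLP^{-\theta/2}.
$$
This is false if $P=P_j$ was chosen large enough. The lemma is proved.

\stmt{Lemma 9}{For every $k\geq3$ there is $0<\beta<1$ with the following
property. For every $\mu_*>0$ there are a continuous probability measure
$\sigma$ on $[0,1]$ and $\mu'>0$ such that $\sigma^h$ fails $R(k,\mu')$
whenever $h$ has a $\beta$-flat interval $U$ with $|h(U)|\geq\mu_*$.}

\emph{Proof.} Put $b=3^{k+2}$, $\beta=1/(200kb^2)$, and
$c_i=3^{k+1}+3^i$ for $i=1,\dots,k$. For nontrivial $n$, the integer
$n\cdot c$ lies in $[1,b-1]$ and differs from all the $c_i$.

Choose $g_0\geq1$ with $b^{-g_0}\leq\mu_*/2$. In each $b$-adic interval
$[y,y+b^{-g}]\subset[0,1]$ of generation $g$, $1\leq g\leq g_0$, mark the
$k$ points $y+c_ib^{-g-1}$. Spread a mass $w_g>0$ uniformly over the
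closed interval of radius $b^{-g_0-1}/(100k)$ about each of them; we call
these intervals \emph{blocks}. Let $w_g$ decrease so fast that the blocks
of generations after $g$ have total mass less than $\eta(k)w_g$.
Normalize the total mass to $1$. This defines $\sigma$; put
$\mu'=w_{g_0}$.

The interval $h(U)$ contains a $b$-adic interval $J$ of generation
$g\leq g_0$ with $|J|\geq|h(U)|/(2b)$. Put $\tau=b^{-g-1}$. Then
$|h-\ell|\leq\tau/(100k)$ on $U$. Let $x_1,\dots,x_k$ be the points marked
for $J$, and let $I_1,\dots,I_k\subset U$ be the preimages of their blocks
under $h$. Then $\sigma^h(I_i)\geq w_g$, and $\ell(I_i)$ lies within
$\tau/(50k)$ of $x_i$.

Let $n$ be nontrivial and $I=\sum n_iI_i$. Since $\sum n_i=1$, the set
$\ell(I)$ lies within $\tau/50$ of $n\cdot x$. This point is at distance
at least $\tau$ from the complement of $J$ and from all marked points of
generations up to $g$. So $I\subset U$, and $h(I)$ lies within $\tau/20$
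of $n\cdot x$. Thus $h(I)$ meets only blocks of later generations, and
$\sigma^h(I)<\eta(k)w_g$. The lemma is proved.

\medskip
\emph{Proof of Theorem 3.} Let $\beta_j$ be given by Lemma 9 for
$k=k_{2j}$. Let $\mu_j$ be given by Lemma 8 for $k_j'=k_{2j-1}$ and these
$\beta_j$. Let $\sigma_{2j}$ and $\mu_j'$ be given by Lemma 9 for
$k=k_{2j}$ and $\mu_*=\mu_j$. Let $\sigma_{2j-1}$ be Lebesgue measure.
Take $f$ from Lemma 7 for these measures, with threshold $\mu_j$ at index
$2j-1$ and $\mu_j'$ at index $2j$.

Suppose that $f\circ h\in W_a$ with $a<1/2$. For all large $j$, the measure
$\sigma_{2j-1}^h$ satisfies $R(k_{2j-1},\mu_j)$ and $\sigma_{2j}^h$
satisfies $R(k_{2j},\mu_j')$. By Lemma 8, the first fact yields a
$\beta_j$-flat interval $U$ with $|h(U)|\geq\mu_j$ for infinitely many
$j$. By Lemma 9, this contradicts the second fact. Theorem 3 is proved.

\medskip
The count in the proof of Lemma 7, with $h=\mathrm{id}$, shows that $f$ is
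nonconstant on every subinterval of $[0,1]$ of length $\mu_j$. So it is
constant on no subinterval.

\bigskip
\emph{Proof of Theorem 4.} Suppose the contrary. By the closed graph
theorem there is $M$ such that, for all real $f$ and all $\lambda>0$,
$$
\#\{k:|\widehat{f\circ h}(k)|>\lambda\}\leq M\|f\|_{\mathrm{Lip}_\alpha}/\lambda .
\eqno(11)
$$
Let $h_1$ be the first coordinate of $h$. Let $y\colon[0,1]\to[-1,1]$ be
the nondecreasing rearrangement of $\cos2\pi h_1$. It is continuous, since
$\T^d$ is connected. Cut $[0,1]$ into intervals of length $\delta$. The
increments of $y$ over them add up to $2$ and tend to zero uniformly with
$\delta$. Since $\sum s^{-2}<\infty$, there are arbitrarily small
$\mu=2^{-s}$ such that, for some $\delta$, at least $1/(\mu s^2)$ of the
increments are at least $\mu$.

Keep every twentieth of these intervals, and group the kept ones into
consecutive pairs $(J_i,J_i')$, $i=1,\dots,L$, with
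$L\geq1/(100\mu s^2)\geq2$. Let $F_i$ be the trapezoidal function that
rises from $0$ to $1$ on $y(J_i)$ and falls back to $0$ on $y(J_i')$. Put
$f_i(x)=F_i(\cos2\pi x_1)$ and $g_i=f_i\circ h$. For all choices of signs,
$\|\sum\pm f_i\|_{\mathrm{Lip}_\alpha}\leq C\mu^{-\alpha}$.

The function $g_i$ takes each of the values $0$ and $1$ on a set of
measure at least $19\delta$, and other values on a set of measure at most
$2\delta$. So the mean over $t$ of $\|g_i(\cdot+t)-g_i\|_1$ exceeds
$8\delta$. By continuity there is $t$ for which $v=g_i(\cdot+t)-g_i$ has
$\|v\|_1=8\delta$. Since $|v|\leq1$, and $|v|\in\{0,1\}$ off a set of
measure $4\delta$, we have $\|v\|_2^2\geq4\delta$. Also
$|\widehat v|\leq2\min(|\widehat{g_i}|,4\delta)$. Hence
$\sum_k\min(|\widehat{g_i}(k)|^2,16\delta^2)\geq\delta$. With
$\lambda=4\delta\sqrt L$, this gives
$$
\sum_k\min\Big(\sum_i|\widehat{g_i}(k)|^2,\ \lambda^2\Big)\geq L\delta .
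$$
Apply the Paley--Zygmund inequality to random signs at each $k$. It
follows that some $g=\sum\pm g_i$ satisfies
$\sum_k\min(|\widehat g(k)|^2,\lambda^2)\geq cL\delta$, with $c>0$
absolute. By (11), this sum is at most $CM\mu^{-\alpha}\lambda$. Thus
$\sqrt L\leq CM\mu^{-\alpha}$, which is false for small $\mu$.

Finally, (1) with $a=0$, applied to the unit mass at the origin, shows
that the coefficients of a function in $W_0(\T^d)$ lie in $l^{1,\infty}$.
Theorem 4 is proved.

\head{5. Remarks and Open Problems}

1. We do not know whether Theorem 1 holds for every real $f\in C(\T^d)$.
Its assumption is generic: for any real continuous $f$, the function
$f+t\cos2\pi x_1$ satisfies it for all but countably many $t$. In the
proof it served only to pass to pairs of the second kind. For an arbitrary
nonconstant real $f$ we can apply Lemma 5 to pairs of the first kind
alone, with $r'=2^{-n}$. Then the inverse homeomorphisms converge
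uniformly, and we obtain the following. \emph{For $d\geq2$, every real
$f\in C(\T^d)$ has the form $g\circ\kappa$, where
$\|g\|_A\leq C_d\|f\|_\infty$ and $\kappa$ is a uniform limit of
self-homeomorphisms of $\T^d$.} The difficulty is that $\kappa$ may
collapse open sets on which $f$ is constant.

2. Lemmas 3 and 4 use the fact that a connected subset of $\R$ is an
interval. We do not know whether Theorem 1 holds for complex functions,
that is, for pairs of real ones. By Theorem 4 it fails for compact
families.

3. Theorems 2 and 3 determine the endpoint on the scale $W_a$ for $d=1$.
For families on $\T^d$, $d\geq2$, Theorem 4 excludes $a=0$. It would be
interesting to know which $a>0$ can be attained.

\head{References}

\begin{enumerate}

\item O. Bakas, V. Ciccone, F. Di Plinio, M. Fraccaroli, I. Parissis,
M.~Vitturi, ``Singular multipliers on multiscale Zygmund sets'',
arXiv:2406.17521.

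\item S. W. Drury, ``Sur les ensembles de Sidon'', \emph{C. R. Acad. Sci.
Paris}, S\'er.~A, 271 (1970), 162--163.

\item C. C. Graham, K. E. Hare, \emph{Interpolation and Sidon Sets for
Compact Groups}, Springer, New York, 2013.

\item B. Green, T. Sanders, ``A quantitative version of the idempotent
theorem in harmonic analysis'', \emph{Ann. of Math.}, 168 (2008),
1025--1054.

\item K. E. Hare, I. Klemes, ``On permutations of lacunary intervals'',
\emph{Trans. Amer. Math. Soc.}, 347 (1995), 4105--4127.

\item M. Hochman, ``On self-similar sets with overlaps and inverse theorems
for entropy'', \emph{Ann. of Math.}, 180 (2014), 773--822.

\item J.-P. Kahane, ``Sur les r\'earrangements de fonctions de la classe
$A$'', \emph{Studia Math.}, 31 (1968), 287--293.

\item J.-P. Kahane, Y. Katznelson, ``Hom\'eomorphismes du cercle et
s\'eries de Fourier absolument convergentes'', \emph{C. R. Acad. Sci.
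Paris}, S\'er.~I, 292 (1981), 271--273.

\item J.-P. Kahane, Y. Katznelson, ``S\'eries de Fourier des fonctions
born\'ees'', in: \emph{Studies in Pure Mathematics}, Budapest, 1983,
395--410.

\item G. Kozma, A. Olevskii, ``Luzin's problem on Fourier convergence and
homeomorphisms'', \emph{Proc. Steklov Inst. Math.}, 319 (2022), 124--168.

\item V. V. Lebedev, ``Change of variable and the rapidity of decrease of
Fourier coefficients'', \emph{Mat. Sbornik}, 181:8 (1990), 1099--1113;
corrected translation: arXiv:1508.06673.

\item V. Lebedev, A. Olevskii, ``Homeomorphic changes of variable and
Fourier multipliers'', \emph{J. Math. Anal. Appl.}, 481:2 (2020), 123502;
arXiv:1803.02177.

\item O. C. McGehee, G. S. Woodward, ``Continuous manifolds in $\R^n$ that
are sets of interpolation for the Fourier algebra'', \emph{Ark. Mat.}, 20
(1982), 169--199.

\item D. M\"uller, ``A continuous Helson surface in $\R^3$'', \emph{Ann.
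Inst. Fourier}, 34:4 (1984), 135--150.

\item A. M. Olevskii, ``Change of variable and absolute convergence of
Fourier series'', \emph{Soviet Math. Dokl.}, 23 (1981), 76--79.

\item A. M. Olevskii, ``Modifications of functions and Fourier series'',
\emph{Russian Math. Surveys}, 40 (1985), 181--224.

\item W. Rudin, ``Trigonometric series with gaps'', \emph{J. Math. Mech.},
9 (1960), 203--227.

\item A. A. Sahakian, ``On Bohr's theorem for multiple Fourier series'',
\emph{Math. Notes}, 64:6 (1998), 787--797.

\item T. Tao, V. Vu, \emph{Additive Combinatorics}, Cambridge Univ. Press,
2006.

\item T. Tao, J. Wright, ``Endpoint multiplier theorems of Marcinkiewicz
type'', \emph{Rev. Mat. Iberoamericana}, 17 (2001), 521--558.

\end{enumerate}

\end{document}
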